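# A short proof of the Junge–Parcet transference theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Parcet proved that independent copies of a noncommutative random variable can be replaced by free copies, up to absolute constants, in $L_p$ for $1\le p\le2$ and in $L_p(\ell_q)$ for $1\le p\le q\le\infty$. We prove both theorems by one change-of-density argument, which includes type III algebras. The argument needs no identical distribution, which answers a problem of Junge and Parcet. For randomized sums and mixed norms it needs only pairwise independence.

## 1. The theorem

Let $\mathcal A$ be a von Neumann algebra with a normal faithful state $\varphi$. A von Neumann subalgebra is *conditioned* if it is the range of a $\varphi$-preserving normal conditional expectation. A *system over $\mathcal N$* consists of conditioned subalgebras $\mathcal N\subset\mathcal M_k\subset\mathcal A$, $1\le k\le n$. The expectations onto $\mathcal N$ and $\mathcal M_k$ are denoted by $E_{\mathcal N}$ and $E_k$.

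Two subalgebras containing $\mathcal N$ are *independent* if $E_{\mathcal N}(ab)=E_{\mathcal N}(a)E_{\mathcal N}(b)$ for all $a$ in one and $b$ in the other. A system is

- *pairwise independent* if $\mathcal M_j$ and $\mathcal M_k$ are independent for $j\ne k$;
- *increasingly independent* if each $\mathcal M_k$ is independent of the algebra generated by the preceding ones;
- *fully independent* if each $\mathcal M_k$ is independent of the algebra generated by all the others.

All $L_p$-spaces are Haagerup spaces. For a tuple $y=(y_k)$ put $\|y\|_q=(\sum_k\|y_k\|_q^q)^{1/q}$, with a maximum if $q=\infty$. For $p\le q$ and $\gamma=1/p-1/q$, the mixed norm is
$$
\|x\|_{L_p(\mathcal A;\ell_q^n)}=\inf\big\{\|a\|_{2/\gamma}\,\|y\|_q\,\|b\|_{2/\gamma}\;:\;x_k=ay_kb\big\}.
$$
The $\varepsilon_k$ are independent random signs, and $\simeq$ means equivalence with absolute constants.

**Theorem.** *Let $(\mathcal M_k)\subset\mathcal A$ and $(\widetilde{\mathcal M}_k)\subset\widetilde{\mathcal A}$ be pairwise independent systems over $\mathcal N$. Let $\theta_k:\mathcal M_k\to\widetilde{\mathcal M}_k$ be state-preserving $*$-isomorphisms that are the identity on $\mathcal N$. For $x_k\in L_p(\mathcal M_k)$ put $\tilde x_k=\theta_k(x_k)$.*

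1. *If $1\le p\le2$, then $\ \mathbb E\|\sum_k\varepsilon_kx_k\|_p\simeq\mathbb E\|\sum_k\varepsilon_k\tilde x_k\|_p$.*
2. *If $1\le p\le2$ and both systems are fully independent, then $\ \|\sum_kx_k\|_p\simeq\|\sum_k\tilde x_k\|_p$.*
3. *If $1\le p\le q\le\infty$, then $\ \|x\|_{L_p(\mathcal A;\ell_q^n)}\simeq\|\tilde x\|_{L_p(\widetilde{\mathcal A};\ell_q^n)}$, with constant $548$.*

### The theorems of Junge and Parcet

In [JP1], one is given increasingly independent, top-subsymmetric copies $\pi_k:\mathcal M\to\mathcal M_k$ over $\mathcal N$. Theorem A there is (1) for $x_k=\pi_k(x)$ and $\tilde x_k=\pi^k_{free}(x)$, together with (2) when the copies are symmetric. Theorem B is (3) for the same variables.

Both are special cases of the theorem above. Top-subsymmetry, applied to words of length one, says that $\mathcal E=E_{\mathcal N}\pi_k$ does not depend on $k$. This is all we use of it. The copies $\pi_{free}^k(\mathcal M)$ in the amalgamated free product $*_{\mathcal N}(\mathcal M,\mathcal E)$ form a fully independent system, and we take $\theta_k=\pi^k_{free}\pi_k^{-1}$.

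Symmetry means that the $\mathcal N$-valued mixed moments are invariant under permutations of the indices. Exchanging $k$ and $n$ then shows that symmetric, increasingly independent copies are fully independent. So (2) applies to them.

### Previous results

Junge [J] proved the case $p=1$ of (1) for top-subsymmetric copies. The Rosenthal inequalities of Junge and Xu [JX] give (2) for $p>1$, with constants that blow up as $p\to1$. Free sums and free mixed norms were computed in [JPX] and [JP2].

The only proof of Theorems A and B that I know is the original one [JP1]. It uses Junge's theorem, proves an $L_1(\ell_\infty)$ analogue of it, and reduces to these two endpoints by complete embeddings that preserve independence. The embeddings rest on the memoir [JP2], Araki–Woods factors, free Rosenthal inequalities and ultraproducts. Among later results, [JSZ] treats tracial variables with $\mathcal N=\mathbb C$, with lower estimates for centered sums when $p>1$, and [CR] treats tracial free variables.

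### What is new

The proof below uses one Hahn–Banach separation, one application of the three lines lemma, and an absorption step. It treats all exponents at once. It uses no operator space theory, no inequality for free variables or martingales, and no result of [J], [JP1] or [JP2]. Parts (1) and (2) also use the classical noncommutative Khintchine inequality, as the original proof does through [J].

The statement is also stronger. Removing identical distribution answers Problem 1 of [JP1]. Moreover, top-subsymmetry disappears, and pairwise independence suffices in (1) and (3).

The idea is as follows. The norms in (1) and (3) are infima over densities $D\in L_1(\mathcal A)$. We show that one may instead use, in the $k$-th coordinate, a density $d+d_k$ with $d\in L_1(\mathcal N)$ and $d_k\in L_1(\mathcal M_k)$. The resulting infimum does not depend on how the $\mathcal M_k$ sit together in $\mathcal A$.

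The scheme of cutting off and absorbing three error terms comes from [J] and [JP1]. There the cut-offs are ordered products depending on $k$, and top-subsymmetry is used to control the errors. Cutting off by a function of a whole sum, with the error controlled by a higher moment, is the method of Haagerup and Musat [HM]. Writing Khintchine norms with densities follows Pisier [P]. The new steps are Lemma 1 and its use in Proposition 3.

## 2. Standard facts

We use Hölder's inequality, duality and polar decomposition in Haagerup spaces freely; see [H, PX]. A state-preserving conditional expectation extends to a positive contraction on each $L_p$, $1\le p\le\infty$. It preserves $\operatorname{tr}$, and it is a bimodule map over the $L_r$-spaces of its range. State-preserving isomorphisms extend to the $L_p$-spaces, preserving products, powers and $\operatorname{tr}$.

Write $\delta\in L_1(\mathcal N)$ for the density of $\varphi$, and put $h^0=1$.

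**(F1)** Let $D,H\in L_1(\mathcal A)_+$ and let $u\in\mathcal A$ be a contraction with $uDu^*\le H$. For $0\le\alpha\le\frac12$ there is a contraction $v\in\mathcal A$ with $uD^\alpha=H^\alpha v$.

Indeed, $uD^{2\alpha}u^*\le(uDu^*)^{2\alpha}\le H^{2\alpha}$ by the Hansen and Löwner–Heinz inequalities, and Douglas factorization applies.

**(F2)** For $0<\alpha\le1$, the map $h\mapsto h^\alpha$ is norm continuous from $L_1(\mathcal A)_+$ to $L_{1/\alpha}(\mathcal A)$ [K]. The elements $\delta^{1/2}a\delta^{1/2}$, with $a\in\mathcal A$ positive and invertible, are dense in $L_1(\mathcal A)_+$.

**(F3)** Let $H,h\in L_1(\mathcal A)_+$ be faithful. Then $H^{it}\mathcal Ah^{-it}=\mathcal A$ for real $t$. The $L_2(\mathcal A)$-valued function $\zeta\mapsto H^\zeta h^{1/2-\zeta}$ is bounded and continuous on the strip $0\le\operatorname{Re}\zeta\le\frac12$, and analytic inside. It equals $\Delta_{H,h}^\zeta h^{1/2}$, where $\Delta_{H,h}$ is the relative modular operator [H].

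**(F4)** *Noncommutative Khintchine inequality* ([LPP]; see [PX, §6]). For $1\le p\le2$ and arbitrary $x_k\in L_p(\mathcal A)$,
$$
\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_p\simeq K(x):=\inf_{x_k=a_k+b_k}\Big\|\Big(\sum_ka_ka_k^*\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_kb_k^*b_k\Big)^{1/2}\Big\|_p .
$$
This is often stated for tracial algebras. Both sides are continuous in $x$ and unchanged under conditioned inclusions, so the general case follows with the same constants by Haagerup's reduction theorem [HJX].

From now on the system is pairwise independent. This gives
$$
E_k(z)=E_{\mathcal N}(z)\qquad(z\in\mathcal M_j,\ j\ne k),\tag{2.1}
$$
because $\varphi(az)=\varphi(E_{\mathcal N}(a)E_{\mathcal N}(z))=\varphi(aE_{\mathcal N}(z))$ for all $a\in\mathcal M_k$.

## 3. The cut-off

Let $\mathcal L$ be the convex set of tuples $\rho=(d+d_k)_{k\le n}$ with
$$
d\in L_1(\mathcal N)_+,\qquad d_k\in L_1(\mathcal M_k)_+,\qquad \operatorname{tr}\Big(d+\sum_kd_k\Big)\le1 .
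$$
We call these tuples *local densities*. In the proofs of (1) and (3), independence is used only in the next lemma.

**Lemma 1.** *Let $D\in L_1(\mathcal A)_+$ with $\operatorname{tr}D\le1$, let $\rho\in\mathcal L$, and let $\lambda>0$. There are $f,g\in\mathcal A_+$ with $f+g=1$, and $\sigma\in\mathcal L$, such that for every $k$*
$$
E_k(fDf)\le\lambda\sigma_k,\qquad E_k(g\rho_kg)\le\lambda^{-1}\sigma_k,\qquad E_k(g)\le2/\lambda .
$$

*Proof.* Always write $g=1-f$. Let $F$ be the convex set of those $0\le f\le1$ for which $E_k(g)\le2/\lambda$ for all $k$. It contains $1$. In the real Banach space $\bigoplus_kL_1(\mathcal M_k)_{sa}$, with the $\ell_1$-sum norm, consider
$$
\begin{aligned}
U&=\{h:\ \text{for some }\sigma\in\mathcal L,\ \ h_k\le\sigma_k\text{ for all }k\},\\
V&=\{h:\ \text{for some }f\in F,\ \ h_k\ge E_k(\lambda^{-1}fDf+\lambda g\rho_kg)\text{ for all }k\}.
\end{aligned}
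$$
It suffices to show that $U$ meets $V$. The set $U$ is convex, and it contains the unit ball because $h_k\le|h_k|$. The set $V$ is nonempty. It is convex because $f\mapsto fDf$ and $g\mapsto g\rho_kg$ are convex for the operator order.

Suppose $U\cap V=\emptyset$. By Hahn–Banach there are self-adjoint $z_k\in\mathcal M_k$ such that $\ell(h)=\sum_k\operatorname{tr}(z_kh_k)$ satisfies
$$
\ell\le1\text{ on }U,\qquad \ell\ge1\text{ on }V .
$$
Put $S=\sum_kz_k$. Test the first inequality on negative tuples, on tuples $(0,\dots,d_k,\dots,0)$, and on tuples $(d,\dots,d)$. This gives $0\le z_k\le1$ and $E_{\mathcal N}S\le1$. By (2.1) and pairwise independence,
$$
E_kS=z_k+\sum_{j\ne k}E_{\mathcal N}z_j\le2,
$$
$$
E_{\mathcal N}(S^2)=(E_{\mathcal N}S)^2+\sum_k\big(E_{\mathcal N}(z_k^2)-(E_{\mathcal N}z_k)^2\big)\le2 .
$$

Now take $f=\lambda(\lambda+S)^{-1}$ and $g=S(\lambda+S)^{-1}$. Since $g\le S/\lambda$, we have $f\in F$. The inequality $(\lambda+S)^2\ge4\lambda S$ gives
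$$
\lambda^{-1}fSf\le\tfrac14,\qquad\lambda g^2\le\tfrac14S,\qquad\lambda gSg\le\tfrac14S^2 .
$$
Write $\rho_k=d+d_k$, and evaluate $\ell$ at the point $\big(E_k(\lambda^{-1}fDf+\lambda g\rho_kg)\big)_k$ of $V$. Using $gz_kg\le g^2$, we get
$$
\begin{aligned}
1&\le\lambda^{-1}\operatorname{tr}(DfSf)+\lambda\operatorname{tr}(d\,gSg)+\lambda\sum_k\operatorname{tr}(d_k\,gz_kg)\\
&\le\tfrac14+\tfrac14\operatorname{tr}\big(d\,E_{\mathcal N}(S^2)\big)+\tfrac14\sum_k\operatorname{tr}(d_k\,E_kS)\ \le\ \tfrac34 .
\end{aligned}
$$
This is a contradiction. ∎

## 4. Conditioning a factorization

The next lemma involves no independence. It is a form of the data processing inequality, proved by interpolation in the manner of Uhlmann [U] and Beigi [B]; compare [HJ]. We include a proof of the exact form we need.

**Lemma 2.** *Let $\mathcal M\subset\mathcal A$ be conditioned, with expectation $E$. Let $1<q\le\infty$ and $\alpha,\beta\in[0,\frac12]$, with $\alpha+\beta+1/q\le1$. Let $D_1,D_2\in L_1(\mathcal A)_+$ and $\sigma_1,\sigma_2\in L_1(\mathcal M)_+$, and let $u_1,u_2\in\mathcal A$ be positive contractions with $E(u_iD_iu_i)\le\sigma_i$. Then for each $y\in L_q(\mathcal A)$ there is $y'\in L_q(\mathcal M)$ with*
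$$
E(u_1D_1^\alpha\,y\,D_2^\beta u_2)=\sigma_1^\alpha\,y'\,\sigma_2^\beta,\qquad\|y'\|_q\le\|y\|_q .
$$

*Proof.* **Reductions.** By (F1), we may replace $D_i$ by $u_iD_iu_i$ and assume $u_i=1$.

We may also assume that $D_i$ and $\sigma_i$ are faithful and that $D_i\le C\sigma_i$ for some $C$. To see this, approximate $D_i$ by elements $D_{i,j}=\delta^{1/2}a_{i,j}\delta^{1/2}$ as in (F2), and put
$$
\sigma_{i,j}=\sigma_i+|E(D_{i,j}-D_i)|+\delta/j .
$$
These pairs satisfy the hypothesis and the extra assumptions, and $\sigma_{i,j}\to\sigma_i$. By (F2), any weak* cluster point of the corresponding elements $y_j'$ serves as $y'$.

**A one-sided estimate.** Fix $i$ and drop it from the notation. For $0\le a\le\frac12$, (F1) gives a unique $c(a)\in\mathcal A$ with $D^a=\sigma^ac(a)$, and $\|c(a)\|\le C^a$. We claim that
$$
\|w\,c(a)\|_r\le\|w\|_r\qquad\text{for }w\in L_r(\mathcal M),\quad 0\le a\le\tfrac1r\le\tfrac12 .\tag{4.1}
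$$
Since $c(0)=1$, assume $a>0$. By polar decomposition and (F2), assume $w=h^{1/r}$, with $h\in L_1(\mathcal M)_+$ faithful of trace one.

Extend $c$ to the strip by $c(a+it)=\sigma^{-it}c(a)D^{it}$. Then $c$ is bounded and $\sigma^{1/2}c(\zeta)=\sigma^{1/2-\zeta}D^\zeta$. By (F3) and the density of $\mathcal A\sigma^{1/2}$ in $L_2(\mathcal A)$, right multiplication by $c(\zeta)$ on $L_2(\mathcal A)$ is strongly continuous on the strip and analytic inside.

Let $H\in L_1(\mathcal A)_+$ be faithful of trace one. Choose $\kappa\in[0,1]$ with $\kappa(\frac12-a)=\frac12-\frac1r$, and set
$$
G(\zeta)=H^{b}\,h^{1/2-b}\,c(\zeta),\qquad b=\kappa(\tfrac12-\zeta).
$$
This $L_2(\mathcal A)$-valued function is bounded and continuous on the strip, and analytic inside.

For $\zeta=it$, the operator $c(\zeta)$ is unitary. Hence $\|G(\zeta)\|_2\le1$ by Hölder's inequality.

For $\zeta=\frac12+it$, the exponent $b$ is imaginary, so $G(\zeta)$ is a unitary times $h^{1/2}c(\zeta)$. Put $m=c(\frac12)c(\frac12)^*$. From $\sigma^{1/2}E(m)\sigma^{1/2}=E(D)\le\sigma$ we get $E(m)\le1$. Since $\sigma^{it}h\sigma^{-it}\in L_1(\mathcal M)_+$ has trace one,
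$$
\|G(\zeta)\|_2^2=\operatorname{tr}(\sigma^{it}h\sigma^{-it}\,m)=\operatorname{tr}\big(\sigma^{it}h\sigma^{-it}\,E(m)\big)\le1 .
$$

The three lines lemma gives $\|H^{1/2-1/r}\,w\,c(a)\|_2=\|G(a)\|_2\le1$. The supremum of the left side over $H$ is $\|wc(a)\|_r$. This proves (4.1).

**Conclusion.** Put $y'=E\big(c_1(\alpha)\,y\,c_2(\beta)^*\big)$. The required identity follows from the bimodule property.

Let $q'$ be conjugate to $q$. As $\alpha+\beta\le1/q'\le1$, we can write $1/q'=1/r+1/s$ with $\alpha\le1/r\le\frac12$ and $\beta\le1/s\le\frac12$. Any $w$ in the unit ball of $L_{q'}(\mathcal M)$ factors as $w_2^*w_1$, with $w_1$ and $w_2$ in the unit balls of $L_r(\mathcal M)$ and $L_s(\mathcal M)$. By (4.1),
$$
|\operatorname{tr}(wy')|=\big|\operatorname{tr}\big(w_1c_1(\alpha)\,y\,(w_2c_2(\beta))^*\big)\big|\le\|y\|_q .
$$
Hence $\|y'\|_q\le\|y\|_q$. ∎

## 5. Local densities suffice

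Let $\gamma=1/p-1/q\in(0,1]$. We treat two cases together. Each has a set $I$ of pairs $(\alpha,\beta)$ with $\alpha+\beta=\gamma$.

- **Case A:** $1\le p<q=2$ and $I=\{(\gamma,0),(0,\gamma)\}$.
- **Case B:** $1\le p<q\le\infty$ and $I=\{(\gamma/2,\gamma/2)\}$.

Lemma 2 applies to all these pairs. For a tuple $x$ in $L_p(\mathcal A)$ and a tuple $\rho$ in $L_1(\mathcal A)_+$, define
$$
|x|_\rho=\inf\Big\{\sum_{(\alpha,\beta)\in I}\|y^{(\alpha)}\|_q\;:\;x_k=\sum_{(\alpha,\beta)\in I}\rho_k^\alpha\,y_k^{(\alpha)}\rho_k^\beta\ \text{ for all }k\Big\}\in[0,\infty].
$$
This is subadditive in $x$, satisfies $|x|_{t\rho}=t^{-\gamma}|x|_\rho$, and is decreasing in $\rho$ by (F1). If $x_k\in L_p(\mathcal M_k)$ and $\rho_k\in L_1(\mathcal M_k)$, applying $E_k$ shows that we may require $y_k^{(\alpha)}\in L_q(\mathcal M_k)$.

Regard a single density $D$ as a constant tuple, and put
$$
\operatorname{glob}(x)=\inf\{|x|_D:\ D\in L_1(\mathcal A)_+,\ \operatorname{tr}D\le1\},\qquad\operatorname{loc}(x)=\inf_{\rho\in\mathcal L}|x|_\rho .
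$$

**Proposition 3.** *If $x_k\in L_p(\mathcal M_k)$ for all $k$, then*
$$
\operatorname{glob}(x)\le\operatorname{loc}(x)\le274\operatorname{glob}(x).
$$

*Proof.* The first inequality holds because $d+d_k\le d+\sum_jd_j$.

Next, $\operatorname{loc}(x)$ is finite. Indeed, the polar decomposition $x_k=v_k|x_k|$ gives
$$
x_k=|x_k^*|^{p\alpha}\,\big(v_k|x_k|^{p/q}\big)\,|x_k|^{p\beta}.
$$
So, by (F1), we may take $d=0$ and $d_k$ a small multiple of $|x_k^*|^p+|x_k|^p$.

Fix $D$ with $\operatorname{tr}D\le1$, and fix $\rho\in\mathcal L$. Apply Lemma 1 with $\lambda=64^{1/\gamma}$, and put $\omega=\sigma+\rho$. Since $x_k=E_kx_k$ and $f=1-g$,
$$
x_k=E_k(fx_kf)+E_k(gx_k)+E_k(x_kg)-E_k(gx_kg).\tag{5.1}
$$
We also have
$$
E_k(fDf)\le\lambda\omega_k,\qquad E_k(g\rho_kg)\le\lambda^{-1}\omega_k,\qquad\rho_k\le\omega_k .
$$

Insert a representation of $x$ relative to $D$ in the first term of (5.1), and a representation relative to $\rho$ in the last term. Lemma 2 gives
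$$
|(E_k(fx_kf))_k|_\omega\le\lambda^\gamma|x|_D=64\,|x|_D,\qquad|(E_k(gx_kg))_k|_\omega\le\lambda^{-\gamma}|x|_\rho=\tfrac1{64}|x|_\rho .
$$

For the second term, consider a summand $\rho_k^\alpha y_k\rho_k^\beta$ of $x_k$, with $y_k\in L_q(\mathcal M_k)$. We claim that
$$
E_k(g\rho_k^\alpha y_k\rho_k^\beta)=\omega_k^\alpha y_k'\omega_k^\beta\quad\text{with}\quad\|y_k'\|_q\le\tfrac18\|y_k\|_q .
$$
If $\alpha\ge\gamma/2$, this follows from Lemma 2, because $\lambda^{-\alpha}\le\frac18$. Otherwise $\alpha=0$, and the left side equals $E_k(g)\,y_k\rho_k^\beta$. The claim then follows from (F1) and $\|E_k(g)\|\le2/\lambda\le\frac18$.

Thus $|(E_k(gx_k))_k|_\omega\le\frac18|x|_\rho$. The third term of (5.1) is symmetric. Adding the four estimates gives
$$
|x|_\omega\le64\,|x|_D+\tfrac{17}{64}|x|_\rho .
$$
Since $\omega/2\in\mathcal L$, we have $\operatorname{loc}(x)\le2^\gamma|x|_\omega\le2|x|_\omega$. Taking infima over $D$ and $\rho$,
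$$
\operatorname{loc}(x)\le128\operatorname{glob}(x)+\tfrac{17}{32}\operatorname{loc}(x).
$$
The result follows, since $\operatorname{loc}(x)<\infty$ and $128\cdot\frac{32}{15}<274$. ∎

## 6. Proof of the theorem

The definition of $\operatorname{loc}(x)$ involves only one element $d$ of $L_1(\mathcal N)$ and, for each $k$ separately, a factorization in the $L_r$-spaces of $\mathcal M_k$. The maps $\theta_k$ carry these data from one system to the other. Hence $\operatorname{loc}(x)=\operatorname{loc}(\tilde x)$. Proposition 3, applied to both systems, gives
$$
\operatorname{glob}(x)\le274\operatorname{glob}(\tilde x),\qquad\operatorname{glob}(\tilde x)\le274\operatorname{glob}(x).\tag{6.1}
$$
It remains to identify $\operatorname{glob}$.

**Proof of (3).** If $p=q$, both sides equal $\|x\|_p$. Otherwise we are in Case B, where
$$
\|x\|_{L_p(\mathcal A;\ell_q^n)}\le\operatorname{glob}(x)\le2^\gamma\|x\|_{L_p(\mathcal A;\ell_q^n)}.
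$$
The first inequality is immediate. For the second, let $x_k=ay_kb$ with $\|a\|_{2/\gamma}=\|b\|_{2/\gamma}=1$, and put $D=\frac12(|a^*|^{2/\gamma}+|b|^{2/\gamma})$. Polar decomposition and (F1) give $|x|_{2D}\le\|y\|_q$, that is, $|x|_D\le2^\gamma\|y\|_q$. Together with (6.1), this proves (3) with constant $548$.

**Proof of (1).** If $p=2$, both sides are equivalent to $\|x\|_2$ by (F4). Otherwise we are in Case A, where
$$
K(x)\le\operatorname{glob}(x)\le2^\gamma K(x).
$$
The first inequality is Hölder's. For the second, let $x_k=a_k+b_k$ and $h=(\sum_ka_ka_k^*)^{1/2}$. Write $a_k=hv_k$ with $\sum_kv_kv_k^*\le1$, and $h=\|h\|_pD_1^{1/p}$ with $\operatorname{tr}D_1=1$. Then
$$
a_k=D_1^\gamma y_k,\qquad y_k=\|h\|_pD_1^{1/2}v_k,\qquad\|y\|_2\le\|h\|_p .
$$
Likewise $b_k=z_kD_2^\gamma$, with $\operatorname{tr}D_2=1$ and $\|z\|_2\le\|(\sum_kb_k^*b_k)^{1/2}\|_p$. Take $D=\frac12(D_1+D_2)$ and use (F1). Now (F4) and (6.1) prove (1).

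**Proof of (2).** This is the usual removal of signs, as in [JX, Lemma 1.2]. Put $x_k^\circ=x_k-E_{\mathcal N}x_k$. For $J\subset\{1,\dots,n\}$, the algebra generated by $\mathcal N$ and $(\mathcal M_j)_{j\in J}$ is invariant under the modular group, hence conditioned. Let $E_J$ be its expectation.

By full independence and the argument for (2.1), $E_J=E_{\mathcal N}$ on $\mathcal M_k$ for $k\notin J$. By density the same holds on $L_p(\mathcal M_k)$. So $E_J$ fixes $x_k^\circ$ for $k\in J$ and annihilates it for $k\notin J$. Splitting the indices according to the signs gives, for every choice of signs,
$$
\tfrac12\Big\|\sum_kx_k^\circ\Big\|_p\le\Big\|\sum_k\varepsilon_kx_k^\circ\Big\|_p\le2\Big\|\sum_kx_k^\circ\Big\|_p .
$$
Since $E_{\mathcal N}$ is contractive, it follows that
$$
\Big\|\sum_kx_k\Big\|_p\simeq\Big\|\sum_kE_{\mathcal N}x_k\Big\|_p+\mathbb E\Big\|\sum_k\varepsilon_kx_k^\circ\Big\|_p .
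$$
The $\theta_k$ preserve the states and fix $\mathcal N$, so they intertwine the expectations onto $\mathcal N$. The first term on the right is therefore the same for both systems. The second is compared by (1). ∎

## 7. A by-product: Rosenthal formulas with absolute constants

Expanding $\operatorname{loc}$ gives the familiar three-term and four-term formulas. They hold without identical distribution and have no singularity at $p=1$; compare Problem 2 of [JP1].

**Corollary.** *Let the system be pairwise independent, and let $x_k\in L_p(\mathcal M_k)$. In the infima below, the $k$-th entry of each tuple lies in the appropriate $L_r(\mathcal M_k)$.*

*(a) For $1\le p<2$ and $\gamma=1/p-1/2$,*
$$
\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_p\simeq\inf\big\{\|w\|_p+\|y\|_2+\|z\|_2\;:\;x_k=w_k+ay_k+z_kb\big\},
$$
*where $a,b$ range over the unit ball of $L_{1/\gamma}(\mathcal N)$.*

*(b) For $1\le p<q\le\infty$, $\gamma=1/p-1/q$ and $2/s=1/p+1/q$,*
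$$
\|x\|_{L_p(\mathcal A;\ell_q^n)}\simeq\inf\big\{\|w\|_p+\|y\|_s+\|z\|_s+\|v\|_q\;:\;x_k=w_k+ay_k+z_kb+a'v_kb'\big\},
$$
*where $a,b,a',b'$ range over the unit ball of $L_{2/\gamma}(\mathcal N)$.*

*Proof.* By Sections 5 and 6, it suffices to compare each infimum with $\operatorname{loc}(x)$.

Let $\rho=(d+d_k)\in\mathcal L$ and $0<\alpha\le\frac12$, and put $r=1/\alpha$. By Löwner–Heinz, $\rho_k^\alpha=d^\alpha+e_k$ with $e_k\in L_r(\mathcal M_k)_+$. McCarthy's inequality $\|A\|_r^r+\|B\|_r^r\le\|A+B\|_r^r$ for $A,B\ge0$ [FK, Lemma 5.1] gives $\|e_k\|_r^r\le\operatorname{tr}d_k$. Hence $\|e\|_r\le1$. Expand a representation of $x$ relative to $\rho$ and apply Hölder's inequality. This bounds each infimum by $4\operatorname{loc}(x)$.

Conversely, polar decomposition writes each term in (a) or (b) as $\xi_k^\alpha u_k\eta_k^\beta$, where $(\alpha,\beta)\in I$, $\xi,\eta\in\mathcal L$, and $\|u\|_q$ is at most the cost of that term. Here a left factor $a$ supplies the constant density $|a^*|^{1/\alpha}$, and a right factor $b$ supplies $|b|^{1/\beta}$. A nonzero tuple $y$ with finite exponent $r$ supplies $(|y_k^*|^r/\|y\|_r^r)_k$ on the left and $(|y_k|^r/\|y\|_r^r)_k$ on the right. At most eight local densities occur. Taking their average and using (F1) bounds $\operatorname{loc}(x)$ by $8$ times the total cost. ∎
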